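\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{condi}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rf}{\widehat m^{\mathrm{RF}}_k}
\newcommand{\tr}{\widehat m_{T_k}}

\title{Sharp Convergence Rates of High-Dimensional Random Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random forests grown with the sample CART criterion converge at a polynomial rate in high dimensions under the sufficient impurity decrease (SID) condition. We determine the worst-case exponent of this rate. For SID constant $\alpha$, column subsampling rate $\gamma_0$ and a bounded response, the forest of depth $k$ has risk at most a constant multiple of
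\[
\bigl(1-\gamma_0+\gamma_0\sqrt{1-1/\alpha}\,\bigr)^{2k}+2^k\log(np)/n .
\]
The bound needs no further condition on the features, covers the bootstrap, and has a version for heavy-tailed responses. We construct a distribution on which it is attained, up to a factor $\sqrt k$ in the first term, and we find the minimax rate over the SID class up to constants. For $\gamma_0<1$, the worst-case rate of the forest is polynomially faster than that of its trees and polynomially slower than the minimax rate. For $\gamma_0=1$ it is minimax optimal.
\end{abstract}

\section{Introduction}\label{s1}

The random forests algorithm \cite{Breiman} averages many regression trees. Each tree is grown greedily by the CART criterion, and each of its splits may use only a random fraction $\gamma_0$ of the features. The method needs little tuning and is a standard tool for prediction when the number $p$ of features is large.

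The splits depend on the response, which makes the algorithm hard to analyze. Consistency was proved for additive models in \cite{SBV}, and with a logarithmic rate in high dimensions in \cite{KT}. Chi, Vossler, Fan and Lv \cite{CVFL} obtained a polynomial rate for general regression functions. Their sufficient impurity decrease (SID) condition asks that, in every cell, some split remove a fraction $1/\alpha$ of the variance of the regression function. For sample size $n$ and depth $k\le c\log_2 n$, their Theorem~1 bounds the risk by a multiple of
\begin{equation}\label{old}
n^{-\eta}+\{1-\gamma_0/(\alpha\alpha_2)\}^k+n^{-\delta+c},\qquad \alpha_2>1,\quad 2\eta<\delta<1/4,\quad c<1/4 .
\end{equation}
Mazumder and Wang \cite{MW} sharpened this considerably for a single tree that uses all features and has bounded noise. The correct rate under column subsampling, and the minimax rate over the SID class, have to our knowledge remained unknown.

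We find both. Put
\begin{equation}\label{const}
r=\sqrt{1-1/\alpha},\qquad \beta=1-\gamma_0+\gamma_0r,\qquad \bar\beta=(1-\gamma_0+\gamma_0r^2)^{1/2},\qquad
\psi(x)=\frac{\log(1/x^2)}{\log(2/x^2)},
\end{equation}
with $\psi(0)=1$. For bounded responses, $\alpha>1$ and $p$ a power of $n$, the best worst-case risk is $n^{-\psi(\bar\beta)}$ for one randomized tree, $n^{-\psi(\beta)}$ for the forest, and $n^{-\psi(r)}$ over all estimators, up to logarithmic factors. If $\gamma_0<1$, then $r<\beta<\bar\beta$, and the three exponents differ. In particular, no argument that bounds the risk of the forest by that of its trees, as \cite{CVFL} does, can reach the correct rate.

Two ideas give the upper bound. First, we apply the triangle inequality to the forest at every node, so that the average over feature sets acts on the error and not on its square. This replaces $\bar\beta$ by $\beta$. Second, we compare sample and population quantities on the square-root scale, for all cells of a tree at once. Errors of sample CART then enter additively, and neither the slack $\alpha_2$ nor a density assumption is needed. Table~\ref{tab} compares the results.

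\begin{table}[h]\centering\small
\caption{Comparison of consistency rates under SID}\label{tab}
\begin{tabular}{|p{1.6cm}|p{1.1cm}|p{5.3cm}|p{3cm}|p{2.7cm}|}\hline
 & $\gamma_0<1$ & Other conditions & Exponent of $1/n$ & Sharpness\\\hline
This paper & Yes & Bounded response (for heavy tails see Corollary~\ref{c1}) & $\psi(\beta)$ & All $\alpha>1$, all $\gamma_0$\\\hline
\cite{CVFL} & Yes & Two-sided density bounds, bounded regression function, symmetric errors with high moments & Any value below $\min\{\frac18,\frac14\psi(\bar\beta)\}$ & Not claimed\\\hline
\cite{MW} & No & Two-sided density bounds, bounded response & $\psi(r)$ & One example, $\alpha=4/3$\\\hline
\end{tabular}
\end{table}

Section~\ref{s2} describes the algorithm, and Section~\ref{s3} states the main results and relates them to earlier work. Sections~\ref{s4} and~\ref{s5} treat the approximation and estimation errors. Section~\ref{s6} lists what remains open. All proofs are in the Supplementary Material that follows the references.

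\subsection{Notation}
Logarithms are natural unless a base is shown. For a probability measure $\mu$ on pairs $(x,y)$ and a set $t$ of feature values, write $\mu(f)=\int f\,d\mu$, $\mu(t)=\mu(\one_t)$ and $\|f\|_\mu^2=\mu(f^2)$. Let $\mu(f\mid t)=\mu(f\one_t)/\mu(t)$, with $0/0=0$. The letters $c$ and $C$ denote positive constants that may change between occurrences. In upper bounds they are absolute.

\section{Random forests}\label{s2}

\subsection{Model setting and random forests algorithm}
Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)\sim P$ on $[0,1]^p\times\mathbb R$, where $n\ge2$. Let $m(x)=\E(Y\mid X=x)$ and $\sigma^2=\operatorname{Var}m(X)$, and write $\|\cdot\|=\|\cdot\|_P$. The risk of an estimate $f$ is $\R(f)=\E\|f-m\|^2$, where the expectation is over all randomness.

A split $s=(j,z)$, with $z\in\mathbb R$, divides a set $t$ into the daughters $t'=t\cap\{x_j<z\}$ and $t''=t\cap\{x_j\ge z\}$, either of which may be empty. A cell is a set obtained from the root $t_0=[0,1]^p$ by finitely many splits. A tree partition with $L$ leaves results from $L-1$ successive splits.

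Trees are trained on a measure $Q$. This is either the empirical measure of the sample or that of a bootstrap sample of size $n$. Start from $T_0=\{t_0\}$. For each $t\in T_l$, independently draw a uniform subset $\Theta_t\subset\{1,\dots,p\}$ of size $\lceil\gamma_0p\rceil$, where $0<\gamma_0\le1$, and split $t$ as in Section~\ref{s22}. The daughters form $T_{l+1}$. The tree and forest estimates of depth $k$ are
\[
\tr=\sum_{t\in T_k}Q(Y\mid t)\one_t,\qquad \rf=\E_\Theta\,\tr ,
\]
where $\E_\Theta$ averages over feature sets and tie-breaking with $Q$ held fixed. Remark~\ref{rem} covers row subsampling and finitely many trees.

\subsection{CART-split criterion}\label{s22}
The split $\hat s_t$ minimizes $\min_g\|(Y-g)\one_t\|_Q$ over all splits along features in $\Theta_t$, where $g$ ranges over functions constant on each daughter. Ties may be broken by any measurable rule that depends on $(Q,t,\Theta_t)$ and on fresh randomness. This includes the rule of \cite{CVFL} and thresholds placed midway between observations.

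\subsection{Roadmap of bias-variance decomposition analysis}
For a partition $T$, let $m_T^*=\sum_{t\in T}P(m\mid t)\one_t$. The triangle and Jensen inequalities give
\begin{equation}\label{decomp}
\|m-\rf\|\le\|m-\E_\Theta m^*_{T_k}\|+\bigl(\E_\Theta\|m^*_{T_k}-\tr\|^2\bigr)^{1/2}.
\end{equation}
The first term is the approximation error and the second is the estimation error. It is essential that $\E_\Theta$ stay inside the norm in the first term.

\section{Main results}\label{s3}

\subsection{Definitions and technical conditions}
For a cell $t$ and a split $s$ with daughters $t',t''$, define
\[
v(t)=\min_{a\in\mathbb R}\|(m-a)\one_t\|,\qquad w(t,s)=\{v(t')^2+v(t'')^2\}^{1/2}\le v(t).
\]
\begin{condi}[SID]\label{sid}
For some $\alpha\ge1$, every cell $t$ satisfies $\inf_s w(t,s)^2\le(1-1/\alpha)\,v(t)^2$.
\end{condi}
\begin{condi}\label{mom}
$\E Y^2<\infty$.
\end{condi}
Condition~\ref{sid} is Condition~1 of \cite{CVFL}, multiplied through by $P(t)$. Many examples are verified in \cite{CVFL,MW}. The features may be discrete or dependent, and the errors may be asymmetric or heteroscedastic. Let $\mathcal P(\alpha)$ be the class of distributions that satisfy Condition~\ref{sid} and $|Y|\le1$.

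\subsection{Convergence rates}
Recall the constants in \eqref{const}.

\begin{theorem}\label{t1}
Assume Conditions~\ref{sid} and~\ref{mom}. For $1\le k\le\log_2n$ and $\tau>0$, put
\[
\kappa=\E(|Y|-\tau)_+^2,\qquad \Delta_k^2=\log(np)\Bigl(\frac{\tau^22^k}{n}+k\kappa\Bigr).
\]
Then, for every $p$ and $\gamma_0$ and an absolute constant $C$,
\[
\R(\rf)^{1/2}\le\beta^k\sigma+C\Delta_k,\qquad \R(\tr)^{1/2}\le\bar\beta^k\sigma+C\Delta_k .
\]
\end{theorem}

\begin{corollary}\label{c1}
Assume Condition~\ref{sid} and let $1\le k\le\log_2n$.
\begin{enumerate}
\item[(a)] If $|Y|\le M$, then $\R(\rf)\le CM^2\{\beta^{2k}+2^k\log(np)/n\}$. If also $n\ge8$ and $\log(np)\le n$, a suitable $k$ gives $\R(\rf)\le CM^2\{\log(np)/n\}^{\psi(\beta)}$.
\item[(b)] If $\E|Y|^q\le M^q$ for some $q>2$, then
$\R(\rf)\le CM^2\{\beta^{2k}+k^{2/q}\log(np)\,(2^k/n)^{1-2/q}\}$.
\end{enumerate}
The same bounds hold for $\tr$ with $\bar\beta$ in place of $\beta$.
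\end{corollary}

We have
\[
\beta^2=1-\gamma_0/\alpha-\gamma_0(1-\gamma_0)(1-r)^2 .
\]
Hence part (b) with $q=3$ already implies \eqref{old} under the conditions of \cite{CVFL}: for $k\le\frac14\log_2n$, its second term is at most $n^{-1/4}$ times logarithms. For $\gamma_0=1$, part (a) improves the rate $n^{-\psi(r)}\log^2n\,\log(np)$ of \cite{MW} to $\{\log(np)/n\}^{\psi(r)}$ and removes their density condition.

For example, take the default $\gamma_0=1/3$ and $\alpha=4/3$, the constant of a linear function of one uniform feature. Then \eqref{old} gives the exponent $0.073$, while Corollary~\ref{c1} gives $0.293$ for a tree and $0.345$ for the forest. For $\alpha=1$ these numbers are $0.092$, $0.369$ and $0.539$.

\begin{remark}\label{rem}
For a subsample of size $\lceil bn\rceil$ chosen independently of the data, Theorem~\ref{t1} applies with $\lceil bn\rceil$ in place of $n$. By Jensen's inequality, it also applies to any average over subsamples or bootstrap samples. An average of $B$ trees that are i.i.d.\ given the data has risk at most $\R(\rf)+\R(\tr)/B$, as one sees by expanding the square.
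\end{remark}

\subsection{Sharpness of the rates}
In this section $Q$ is the empirical measure. Constants may depend on $\alpha$, $\gamma_0$ and the fixed numbers $0<K_1\le K_2$. Let $k_n=\lfloor\log_2(n/\log^3n)\rfloor$.

\begin{theorem}\label{t2}
Let $\alpha>1$ and $0<\gamma_0\le1$. The following hold for all large $n$, all $n^{K_1}\le p\le n^{K_2}$ and every tie-breaking rule.
\begin{enumerate}
\item[(a)] There is $P\in\mathcal P(\alpha)$ such that, for all $1\le k\le k_n$,
\[
\R(\rf)\ge c\Bigl(\frac{\beta^{2k}}{\sqrt{1+(1-\gamma_0)k}}+\frac{2^k\log n}{n}\Bigr),\qquad
\R(\tr)\ge c\Bigl(\bar\beta^{2k}+\frac{2^k\log n}{n}\Bigr).
\]
\item[(b)] There is $P\in\mathcal P(\alpha)$ such that both risks are at least $c/\log^3n$ for all $k>k_n$.
\item[(c)] There is $P\in\mathcal P(\alpha)$ such that $\inf_{k\ge1}\R(\rf)\ge c\,n^{-\psi(\beta)}(\log n)^{-3/2}$.
\end{enumerate}
\end{theorem}

Chi et al.\ asked how the variance of the forest depends on $\gamma_0$ and $k$. By part (a), its worst-case order over $\mathcal P(\alpha)$ is $2^k\log n/n$ for $2\le k\le k_n$, whatever the value of $\gamma_0$. Part (c) shows that the exponent $\psi(\beta)$ cannot be improved even if the depth is chosen with knowledge of $P$.

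\begin{theorem}\label{t3}
Let the infima below be over all estimates.
\begin{enumerate}
\item[(a)] For $\alpha\ge1$, all large $n$ and $n^{K_1}\le p\le e^n$,
\[
\inf_f\sup_{P\in\mathcal P(\alpha)}\R(f)\ge c\,(\log p/n)^{\psi(r)} .
\]
\item[(b)] Let $s^*\le p$ be a positive integer with $s^*<3\alpha/4$. If the supremum is restricted to those $P$ under which $X$ is uniform on $[0,1]^p$, the minimax risk is at least $c\,n^{-2/(s^*+2)}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c2}
In the setting of Theorem~\ref{t2}, put $x_n=\log n/n$ and take suprema over $\mathcal P(\alpha)$. Then
\begin{gather*}
\inf_f\sup\R(f)\asymp x_n^{\psi(r)},\qquad \inf_k\sup\R(\tr)\asymp x_n^{\psi(\bar\beta)},\\
c\,x_n^{\psi(\beta)}(\log n)^{-1/2}\le\inf_k\sup\R(\rf)\le C\,x_n^{\psi(\beta)} .
\end{gather*}
In particular, the forest attains the minimax rate if and only if $\gamma_0=1$.
\end{corollary}

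Theorem~\ref{t3}(b) concerns designs that meet the density condition of \cite{CVFL}. For them, the minimax exponent lies between $\psi(r)$ and $2/(s^*+2)$. These both tend to $2/3$ as $\alpha\downarrow4/3$. For large $\alpha$ and the largest admissible $s^*$, they behave like $1/(\alpha\log2)$ and $8/(3\alpha)$.

\subsection{Related works}
The closest works are \cite{CVFL} and \cite{MW}. From the former we take SID and the observation that a best feature is available with probability at least $\gamma_0$. The latter obtained an estimation term of order $2^k/n$, up to logarithms, and the exponent $\psi(r)$ for $\gamma_0=1$. Binary features were treated in \cite{SZ}, and \cite{Blum} proved consistency of other tree algorithms under a probabilistic form of SID.

A smaller bias for forests than for trees is known when the splits ignore the response \cite{AG,Klu}. For centered forests that cut a given coordinate with probability $\gamma_0$, Klusowski \cite{Klu} lowered the factor $(1-3\gamma_0/4)^k$ of \cite{Biau} to $(1-\gamma_0/2)^{2k}$ by keeping the average over trees inside the square. These are $\bar\beta^{2k}$ and $\beta^{2k}$ at $\alpha=4/3$. Theorem~\ref{t1} carries this effect over to sample CART-splits and to every SID function. Bias reduction by column subsampling has also been studied for population CART in sparse linear models \cite{MFL}, and empirically \cite{LM}.

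Other recent results concern different classes or stopping rules. Vu and Watson \cite{VW} obtain minimax rates for best-first forests over a spectral source class, under a spectral gain condition. Pointwise rates for CART with an impurity threshold are derived in \cite{XCT}. Forests with a fixed node size are shown to be inconsistent in \cite{CSW}.

\section{Approximation theory}\label{s4}

Let $w^*(t)$ be the infimum of $w(t,s)$ over splits along features in $\Theta_t$. Define the regret of the split at $t$, and the regret of level $l$, by
\[
e(t)=w(t,\hat s_t)-w^*(t)\ge0,\qquad \mathcal E_l^2=\E_\Theta\sum_{t\in T_l}e(t)^2 .
\]
The theoretical CART criterion has no regret.

\subsection{Main results}
The next theorem holds for every fixed $Q$.

\begin{theorem}\label{t4}
Under Conditions~\ref{sid} and~\ref{mom}, for every $k\ge1$,
\[
\|m-\E_\Theta m^*_{T_k}\|\le\beta^k\sigma+\sum_{l<k}\mathcal E_l,\qquad
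\bigl(\E_\Theta\|m-m^*_{T_k}\|^2\bigr)^{1/2}\le\bar\beta^k\sigma+\sum_{l<k}\mathcal E_l .
\]
\end{theorem}

Without regret, a split multiplies the error in a cell by at most $r$ with probability $\gamma_0$, and by at most $1$ otherwise. The forest pays the mean of this factor, which is $\beta$. A tree pays its root mean square, which is $\bar\beta$.

\subsection{Sample tree growing rule}
The regret of sample CART can be bounded without SID and without any lower bound on the size of the cells. Let $\tau$ and $\kappa$ be as in Theorem~\ref{t1}.

\begin{lemma}\label{l1}
Under Condition~\ref{mom}, for every $l\ge0$,
$(\E\,\mathcal E_l^2)^{1/2}\le C\tau\{2^l\log(np)/n\}^{1/2}+4\sqrt\kappa$.
\end{lemma}

\section{Upper bounds for statistical estimation error}\label{s5}

\begin{lemma}\label{l2}
Under Condition~\ref{mom}, for every $k\ge1$, $\E\|\tr-m^*_{T_k}\|^2\le C\Delta_k^2$.
\end{lemma}

Lemmas~\ref{l1} and~\ref{l2} rest on one deviation bound. Let $\Phi$ be a finite set of measurable functions of $(x,y)$ with values in $[0,1]$, and put
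\[
\delta(t)=\max_{\phi\in\Phi}\Bigl|\sqrt{Q(\phi\one_t)}-\sqrt{P(\phi\one_t)}\Bigr|,\qquad
D_L^2=\sup_T\sum_{t\in T}\delta(t)^2 .
\]
The supremum is over tree partitions with at most $L$ leaves. It may be restricted to rational thresholds, so it is measurable.

\begin{lemma}\label{l3}
For every $P$ and $L$, $\E D_L^2\le CL\log(np|\Phi|)/n$.
\end{lemma}

This is a version, for whole partitions, of Vapnik's relative deviation inequality \cite{AST}, and its proof uses the same symmetrization. A union bound over single cells of depth $k$ would lose a factor $k$.

\section{Discussions}\label{s6}

We have found the worst-case exponents under SID for a randomized tree, for the forest, and for the best possible estimate. Three gaps remain.

First, for $\gamma_0<1$ the upper and lower bounds on the squared bias of the forest differ by a factor of order $\sqrt k$. We do not know which is correct.

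Second, the distributions in Theorems~\ref{t2} and~\ref{t3}(a) have discrete features, and those in Theorem~\ref{t2} have repeated columns. Under two-sided density bounds the upper bounds remain valid, but the only lower bound we have is Theorem~\ref{t3}(b). Column subsampling may well reduce the variance in that smaller class.

Third, Theorem~\ref{t2} concerns depth-limited trees on the full sample, with a bounded response. We do not claim that the heavy-tail exponent in Corollary~\ref{c1}(b) is optimal, or that other stopping rules obey the same lower bound.

\newpage
\appendix
\numberwithin{equation}{section}
\begin{center}\large\bf Supplementary Material\end{center}

\section{Proofs of main results}

\subsection{Technical preparation}\label{prep}
Let $\tilde Y$ be $Y$ clipped to $[-\tau,\tau]$, and put
\[
\zeta=Y-\tilde Y,\qquad \tilde m(x)=\E(\tilde Y\mid X=x),\qquad \xi=\tilde Y-\tilde m(X).
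\]
Then $\E\|\zeta\|_Q^2=\|\zeta\|^2=\kappa$, $\|m-\tilde m\|^2\le\kappa$, and $P(\xi\mid t)=0$ for every cell $t$. Let $\Phi$ consist of the functions
\[
1,\qquad \frac{\tilde Y+2\tau}{4\tau},\qquad \frac{\xi+2\tau}{4\tau},\qquad
\frac{(\tilde m-i\tau/n)^2}{4\tau^2}\quad(i=-n,\dots,n).
\]
Since $|\Phi|\le2n+4$, Lemma~\ref{l3} gives
\begin{equation}\label{DL}
\E D_L^2\le CL\log(np)/n .
\end{equation}

\emph{Conditional means.} For $f\in\{\tilde Y,\xi\}$ and every cell $t$,
\begin{equation}\label{ratio}
\max\{P(t),Q(t)\}^{1/2}\,|Q(f\mid t)-P(f\mid t)|\le16\tau\,\delta(t).
\end{equation}
If one of the masses is zero, the first factor is at most $\delta(t)$ and the second is at most $2\tau$. Otherwise let $\phi=(f+2\tau)/(4\tau)$, and let $a,A,b,B$ be the square roots of $Q(\phi\one_t)$, $Q(t)$, $P(\phi\one_t)$, $P(t)$. As $a\le A$ and $b\le B$,
\[
A\Bigl|\frac{a^2}{A^2}-\frac{b^2}{B^2}\Bigr|\le2\Bigl|a-\frac{Ab}{B}\Bigr|\le2|a-b|+2|A-B|\le4\delta(t).
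\]
By symmetry the same bound holds with the prefactor $B$. This proves \eqref{ratio}.

Let $T$ be a tree partition with at most $L$ leaves, and let $\Pi_T$ be the orthogonal projection in $L^2(Q)$ onto functions constant on its leaves. Since $Y-\tilde m=\xi+\zeta$, \eqref{ratio} yields
\begin{equation}\label{noise}
\|\Pi_T(Y-\tilde m)\|_Q\le16\tau D_L+\|\zeta\|_Q .
\end{equation}

\emph{Impurities.} Put $\tilde v_\mu(t)=\min_a\|(\tilde m-a)\one_t\|_\mu$. Then $|v(t)-\tilde v_P(t)|\le\|(m-\tilde m)\one_t\|$. Restricting $a$ to the grid $\{i\tau/n:|i|\le n\}$ raises $\tilde v_\mu(t)$ by at most $\tau\sqrt{\mu(t)}/n$. The restricted minima for $P$ and $Q$ differ by at most $2\tau\delta(t)$. Therefore
\begin{equation}\label{imp}
\Bigl(\sum_{t\in T}\{v(t)-\tilde v_Q(t)\}^2\Bigr)^{1/2}\le\sqrt\kappa+2\tau D_L+2\tau/n .
\end{equation}

\subsection{Proof of Theorem~\ref{t1}}
Take the $L^2$ norm of \eqref{decomp} over the randomness of $Q$. By Theorem~\ref{t4} and Lemmas~\ref{l1} and~\ref{l2},
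\[
\R(\rf)^{1/2}\le\beta^k\sigma+C\tau\sum_{l<k}\{2^l\log(np)/n\}^{1/2}+4k\sqrt\kappa+C\Delta_k .
\]
The sum is geometric, and $k^2\le k\log_2n$. So the last three terms are at most $C\Delta_k$. The bound for the tree follows in the same way from the second inequality of Theorem~\ref{t4}.\qed

\subsection{Proof of Theorem~\ref{t2}}
Throughout, $n$ is large, and we ignore sets of $P$-measure zero.

\emph{Step 1: a family of distributions.} Put $\theta=\max\{r^2,1/2\}<1$ and $\rho=r/\sqrt\theta\in(0,1]$. Fix an integer $1\le d\le p^{1/3}$. Take independent variables as follows: $U\in\{0,1,\dots\}$ with $\Pb(U\ge u)=\theta^u$; fair bits $Z_1,\dots,Z_d$; and $\varepsilon$ uniform on $[-\frac12,-\frac14]\cup[\frac14,\frac12]$. Let $I=\one\{U\ge1\}$.

The first feature is $1-2^{-U}$. The other $p-1$ features are copies of $I,Z_1,\dots,Z_d$, each of which appears at least $\sqrt p$ times. The response is
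\[
Y=\tfrac12(-\rho)^U+(1-I)\varepsilon .
\]
Call this distribution $P_d$. It has $|Y|\le1$ and $m=\frac12(-\rho)^U$.

Every cell has the form $\{a\le U<b\}\cap F$. Here $b\le\infty$, and $F$ fixes the values of some bits; write $|F|$ for their number. For such a cell $v^2=P(F)V(a,b)$, where
\[
V(a,b)=\min_z\sum_{a\le u<b}\Pb(U=u)\{\tfrac12(-\rho)^u-z\}^2 .
\]
Raising $u$ by one multiplies the mass by $\theta$ and the value by $-\rho$. Since $\theta\rho^2=r^2$,
\[
V(a+1,b)=r^2V(a,b-1)\le r^2V(a,b).
\]
Splitting off $\{U=a\}$ therefore verifies Condition~\ref{sid}, and $P_d\in\mathcal P(\alpha)$. Also $V(a,\infty)=r^{2a}\sigma^2$, where $\sigma>0$ depends only on $\alpha$.

\emph{Step 2: two likely events.} Call $t=\{U\ge a\}\cap F$ \emph{active} if $a+|F|\le k_n$. On an active cell put $Y^{(a)}=(-\rho)^{-a}Y$, so that $|Y^{(a)}|\le1$. Let $\eta>0$ be a constant, fixed in Step 3. Let $\mathcal G$ be the event that the following two statements hold.
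\begin{enumerate}
\item[(G1)] $P(t)/2\le Q(t)\le2P(t)$ for all active $t$, and for all $t=\{U=0\}\cap F$ with $|F|\le k_n+1$.
\item[(G2)] For all active $t$, and all $S$ of the form $\{U<u\}$ ($0\le u\le\infty$) or $\{Z_j=0\}$ or a complement of these,
\[
|Q(\one_S\mid t)-P(\one_S\mid t)|+|Q(Y^{(a)}\one_S\mid t)-P(Y^{(a)}\one_S\mid t)|\le\eta .
\]
\end{enumerate}
There are at most $e^{C\log^2n}$ cells in (G1), and each has $nP(t)\ge c\log^3n$ because $\theta\ge1/2$. Apply Chernoff's bound to (G1). For (G2) with $\eta/2$ in place of $\eta$ and $u\le n$, condition on which observations fall in $t$ and apply Hoeffding's inequality. Outside an event of probability $n\theta^n$, all $U_i$ are below $n$. The case $u>n$ then follows from $u=n$, with an error of at most $2\theta^{n-k_n}$. A union bound gives $\Pb(\mathcal G^c)\le n^{-3}$.

Let $\mathcal H$ be the event that every feature set drawn at levels $0,\dots,k_n$ contains a copy of each of $I,Z_1,\dots,Z_d$. Then $\Pb(\mathcal H^c)\le2n(d+1)(1-\gamma_0)^{\sqrt p}\le n^{-3}$.

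\emph{Step 3: the split in an active cell.} In an active cell $t$, CART chooses an available $S$ that maximizes $\Lambda_Q(S)$, where
\[
\Lambda_\mu(S)=\max_{g}\ \mu(2gY^{(a)}-g^2\mid t)
\]
and $g$ is constant on $S$ and on $S^c$, with $|g|\le1$. By (G2), $|\Lambda_Q(S)-\Lambda_P(S)|\le4\eta$.

Given $t$, the variable $U-a$ has the law of $U$. Put $\bar m=P(m)=(1-\theta)/\{2(1+\theta\rho)\}$. Then $\Lambda_P(S)=\bar m^2$ for a split on a bit and for a split with a null daughter. For $S=\{U<a+i\}$, the mean of $Y^{(a)}$ on $t\cap S^c$ is $(-\rho)^i\bar m$. Hence $\Lambda_P(S)=\bar m^2+G_i$, where
\[
G_i=\frac{\theta^i}{1-\theta^i}\,\bar m^2\{1-(-\rho)^i\}^2 .
\]
For $i\ge2$ we have $G_i\le G_1\theta/(1+\theta)\le G_1/2$. Take $\eta=G_1/20$. Then on $\mathcal G$, CART separates $\{U=a\}$ from $\{U>a\}$ whenever an available feature can do so. In particular, on $\mathcal G\cap\mathcal H$ the root is split according to $I$. If $a\ge1$ and the first feature is unavailable, the split does not change the range of $U$.

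\emph{Step 4: the bias for $k\le k_n$.} Fix the sample in $\mathcal G$ and a point $x$. Let $J-1$ count the nodes at levels $1,\dots,k-1$ on the path to $x$ whose feature set contains the first feature. Each feature set is independent of the earlier splits, so
\[
J-1\sim\mathrm{Bin}(k-1,\gamma),\qquad \gamma=\lceil\gamma_0p\rceil/p,
\]
for every $x$. Let $f_a=\E(m(X)\mid\min\{U,a\})$. By Step 3, $m^*_{T_k}(x)=f_J(x)$ on $\mathcal H$. Indeed, either the leaf of $x$ is $\{U\ge J\}\cap F$, or $U<J$ at $x$ and $m$ is constant on that leaf. Thus $\|\E_\Theta m^*_{T_k}-\E_\Theta f_J\|\le n^{-3}$.

We have $\|m-f_a\|^2=r^{2a}\sigma^2$. The increments $f_{l+1}-f_l$ are orthogonal, with squared norms $(1-r^2)r^{2l}\sigma^2$. Put $\beta_\gamma=1-\gamma+\gamma r$, and let $(\pi_i)$ be the probabilities of $\mathrm{Bin}(k-1,\gamma r/\beta_\gamma)$. Then $r^{i+1}\Pb(J=i+1)=r\beta_\gamma^{k-1}\pi_i$, so
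\[
\|m-\E_\Theta f_J\|^2=(1-r^2)\sigma^2\sum_lr^{2l}\,\Pb(J\le l)^2\ge c\,\beta_\gamma^{2k}\sum_i\pi_i^2 .
\]
The law $\pi$ has variance at most $k(1-\gamma_0)/r$. By Chebyshev's inequality it puts mass at least $3/4$ on a set of at most $C\{1+(1-\gamma_0)k\}^{1/2}$ integers. By the Cauchy--Schwarz inequality, $\sum_i\pi_i^2\ge c\{1+(1-\gamma_0)k\}^{-1/2}$.

For a single tree,
\[
\E_\Theta\|m-m^*_{T_k}\|^2\ge\sigma^2\,\E r^{2J}-n^{-3}=\sigma^2r^2(1-\gamma/\alpha)^{k-1}-n^{-3}.
\]
Since $|\gamma-\gamma_0|\le1/p$ and $k\le\log_2n$, replacing $\gamma$ by $\gamma_0$ changes these bounds only by constant factors. Lemma~\ref{l2} with $\tau=1$ now gives, for every $d$,
\begin{equation}\label{biaslow}
\R(\rf)^{1/2}\ge\frac{c\,\beta^k}{\{1+(1-\gamma_0)k\}^{1/4}}-C\sqrt{\frac{2^k\log n}n},\qquad
\R(\tr)^{1/2}\ge c\,\bar\beta^k-C\sqrt{\frac{2^k\log n}n}.
\end{equation}

\emph{Step 5: the variance for $2\le k\le k_n$.} Take $d=\lfloor p^{1/3}\rfloor$ and work on $\mathcal G\cap\mathcal H$. Inside $\{U=0\}$, only bits can split a cell, and all of them are available. Consider a cell at a level between $1$ and $k-1$. By (G1), each bit not yet fixed divides its observations nontrivially, and different bits divide them differently. The decrease in the sum of squares from bit $j$ is thus $\langle e_j,(\varepsilon_i)_i\rangle^2$, for unit vectors $e_j$ that depend only on the features and satisfy $e_j\ne\pm e_{j'}$. As $\varepsilon$ has a density, these decreases are almost surely positive and distinct. So all trees in $\mathcal H$ agree on $\{U=0\}$. Call their common value $m^\circ$. The forest is within $2n^{-3}$ of $m^\circ$ there.

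Fix $t=\{U=0\}\cap F$ with $|F|=k-2$. Condition on the $N$ observations that fall in $t$ and on their errors, where $N\ge c\log^3n$ under (G1). For the bits $j$ not fixed by $F$, the sums
\[
W_j=\sum_{X_i\in t}\varepsilon_i(2Z_{ij}-1)
\]
are independent. Let $h=\lfloor(\log d)/6\rfloor$, and divide the observations into $h$ groups of size at least $N/(2h)$. The sum over a group is symmetric and has variance at least $N/(32h)$. Its fourth moment is at most three times its squared variance. By the Paley--Zygmund inequality, it is at least half its standard deviation with probability at least $3/32>e^{-3}$. Hence
\[
\Pb(W_j^2\ge Nh/128)\ge e^{-3h}\ge d^{-1/2}.
\]
At least $d/2$ bits are free, so all of them fail with probability at most $e^{-\sqrt d/2}$. Since $d$ is at least a power of $n$, a union bound over the $e^{C\log^2n}$ cells shows that, with probability tending to one, every such $t$ has a free bit with $W_j^2\ge Nh/128$.

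Let $N',N''$ be the sizes of the daughters and $\bar\varepsilon',\bar\varepsilon''$ their mean errors. As $m$ is constant on $t$, CART maximizes $N'\bar\varepsilon'^2+N''\bar\varepsilon''^2$. For bit $j$ this is at least $W_j^2/N$, by the Cauchy--Schwarz inequality. There are $2^{k-2}$ cells at level $k-1$ inside $\{U=0\}$, so (G1) gives
\[
\|(m^\circ-m)\one\{U=0\}\|^2\ge2^{k-2}h/(256n).
\]
Therefore
\begin{equation}\label{varlow}
\min\{\R(\rf),\R(\tr)\}\ge c\,2^k\log n/n .
\end{equation}

\emph{Step 6: deep trees.} Let $d\le k_n$ and $k>d$. On $\mathcal G\cap\mathcal H$, the splits at levels $1,\dots,d$ inside $\{U=0\}$ are on new bits, since these give almost surely positive decreases. Level $d+1$ then contains the $2^d$ atoms $t_z=\{U=0,Z=z\}$, which no later split can divide. On $t_z$, the tree has error $Q(\varepsilon\mid t_z)$.

The event (G1) depends only on the features. Given features that satisfy it,
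\[
\E\sum_zP(t_z)\,Q(\varepsilon\mid t_z)^2\ge\sum_z\frac{P(t_z)}{16nQ(t_z)}\ge\frac{2^d}{32n}.
\]
All estimates are bounded by $1$, so $\mathcal G^c$ and $\mathcal H^c$ change the risks by $O(n^{-3})$. Hence
\begin{equation}\label{deep}
\min\{\R(\rf),\R(\tr)\}\ge c\,2^d/n .
\end{equation}

\emph{Step 7: conclusion.} For (a), take $d=\lfloor p^{1/3}\rfloor$. When $k\ge2$, \eqref{varlow} bounds the negative terms in \eqref{biaslow} by a multiple of the square root of the risk, and the claim follows. When $k=1$, \eqref{biaslow} suffices. For (b), take $d=k_n$ in \eqref{deep}.

For (c), let $d$ be the largest integer with $2^d\le c_1(n/\log^{3/2}n)^{1-\psi(\beta)}$, where $c_1\le1$ is a small constant. Then $1\le d\le k_n$. Since $(2/\beta^2)^{1-\psi(\beta)}=2$, we have $\beta^{2d}\ge c_1^{-1}2^d\log^{3/2}n/n$. For $c_1$ small enough, \eqref{biaslow} gives $\R(\rf)\ge c2^d/n$ for all $k\le d$. For $k>d$, \eqref{deep} gives the same bound. Finally, $2^d/n\ge c\,n^{-\psi(\beta)}(\log n)^{-3/2}$.\qed

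\subsection{Proof of Theorem~\ref{t3}}
In both parts $Y\in\{-1,1\}$ and $|m|\le1/2$. For two such regression functions $m_1,m_2$ and a common design, the Kullback--Leibler divergence between the laws of the sample is at most $\frac43n\|m_1-m_2\|^2$. This follows by bounding the divergence of each response by its $\chi^2$ divergence. The reductions to testing are standard \cite{Tsy}.

\emph{(a)} Let the features be independent fair bits and put $z_j=2x_j-1$. Suppose first that $\alpha>1$. Let $K\ge0$ be the least integer with $(r^2/2)^K\le\log p/n$, so that $K\le p/2$ for large $n$. Put $\lambda=(1-r)^2r^K/6$, and define
\[
u_K=0,\qquad u_{l-1}=(u_l+2\lambda)/r,\qquad a_l=(u_{l-1}^2-u_l^2)^{1/2}\qquad(1\le l\le K).
\]
For a map $\nu:\{0,1\}^K\to\{K+1,\dots,p\}$, let
\[
m_\nu(x)=\sum_{l\le K}a_lz_l+\lambda\,z_{\nu(x_1,\dots,x_K)} .
\]
Since $u_l\le2\lambda r^{l-K}/(1-r)$ and $a_l\le u_{l-1}$, we have $|m_\nu|\le2\lambda r^{-K}/(1-r)^2+\lambda\le1/2$.

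We verify SID. Cells are subcubes. If a cell fixes $x_1,\dots,x_K$, one split removes all its variance. Otherwise let $l\le K$ be its first free coordinate. Let $S\le u_l^2$ be the sum of $a_{l'}^2$ over its free coordinates $l'\in(l,K]$. The last term of $m_\nu$ is bounded by $\lambda$. So, after division by $\sqrt{P(t)}$, we have $v\ge(a_l^2+S)^{1/2}-\lambda$, and the split on $l$ has $w\le\sqrt S+\lambda$. The function $r(a_l^2+S)^{1/2}-\sqrt S$ decreases in $S$, so it is at least $ru_{l-1}-u_l=2\lambda$. Hence $w\le rv$.

Draw the values $\nu(\omega)$ independently and uniformly. Fix $\omega$ and condition on the other values. The $p-K$ remaining candidates differ only on the block $\{(x_1,\dots,x_K)=\omega\}$, and their pairwise squared distances are $2\lambda^22^{-K}$. Their divergences are at most $3n\lambda^22^{-K}\le(\log p)/12$. By Fano's inequality, any guess of $\nu(\omega)$ is wrong with probability at least
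\[
1-\frac{(\log p)/12+\log2}{\log(p-K)}\ge\frac12 .
\]
Guess the candidate nearest to $f$ on the block. A wrong guess forces a squared error of at least $\lambda^22^{-K}/2$ on that block. Summing over $\omega$ shows that the Bayes risk is at least $\lambda^2/4$. By the minimality of $K$,
\[
r^{2K}=\{(r^2/2)^K\}^{\psi(r)}\ge r^2(\log p/n)^{\psi(r)},
\]
which proves the claim. For $\alpha=1$, use the same argument with $K=0$ and $\lambda=(\log p/n)^{1/2}/6$.

\emph{(b)} Write $s=s^*$, and choose $\eta\in(0,1)$ with $\frac{4s}3\{(1+\eta)/(1-\eta)\}^2\le\alpha$. Let $g\ne0$ be smooth and supported in $(0,1)^s$, with $|g|\le1$ and all first partial derivatives bounded by $\eta$. Divide $[0,1]^s$ into cubes of side $h=1/\lceil n^{1/(s+2)}\rceil$ with lower corners $x_\omega$. For $\nu_\omega\in\{0,1\}$, put
\[
m_\nu(x)=\frac1{4s}\Bigl\{\sum_{j\le s}x_j+h\sum_\omega\nu_\omega\, g\Bigl(\frac{(x_1,\dots,x_s)-x_\omega}h\Bigr)\Bigr\}.
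\]
The first $s$ partial derivatives of $4s\,m_\nu$ lie in $[1-\eta,1+\eta]$. Take a cell whose longest side among the first $s$ has length $\ell$. By the Efron--Stein inequality, the conditional variance of $4s\,m_\nu$ is at most $s(1+\eta)^2\ell^2/12$. Halving that side separates the two means by at least $(1-\eta)\ell/2$, and so removes at least $(1-\eta)^2\ell^2/16$. Thus SID holds.

Changing one $\nu_\omega$ changes $m_\nu$ by the squared distance $\Gamma=h^{s+2}\int g^2/(16s^2)$, and the divergence is at most $\frac43n\Gamma\le1/12$. By Pinsker's inequality, under the uniform prior each $\nu_\omega$ is misidentified with probability at least $1/4$. The Bayes risk is therefore at least $h^{-s}\Gamma/16\ge c\,n^{-2/(s+2)}$.\qed

\subsection{Proof of Theorem~\ref{t4}}
By SID, each cell $t$ has a feature along which $\inf_zw(t,(j,z))\le rv(t)$. This feature lies in $\Theta_t$ with probability at least $\gamma_0$, and $w^*(t)\le v(t)$ always. Hence, for fixed $t$,
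\begin{equation}\label{step}
\E_\Theta w^*(t)\le\beta v(t),\qquad \E_\Theta w^*(t)^2\le\bar\beta^2v(t)^2 .
\end{equation}

Let $T_k(t)$ be the partition of $t$ grown by $k$ levels of the algorithm. Put
\[
b_k(t)=\|(m-\E_\Theta m^*_{T_k(t)})\one_t\|,\qquad \mathcal E_l(t)^2=\E_\Theta\sum_{u\in T_l(t)}e(u)^2 .
\]
We prove by induction on $k$ that every cell satisfies
\[
b_k(t)\le\beta^kv(t)+\sum_{l<k}\mathcal E_l(t).
\]
For $k=0$ this is an equality. For $k\ge1$, condition on the first split, with daughters $t',t''$. The conditional mean of $m^*_{T_k(t)}$ is the depth $k-1$ forest on each daughter, and the daughters are disjoint. Convexity of the norm gives the first line below. The induction hypothesis and the triangle inequality in $\mathbb R^2$ give the second:
\begin{align*}
b_k(t)&\le\E_\Theta\{b_{k-1}(t')^2+b_{k-1}(t'')^2\}^{1/2}\\
&\le\beta^{k-1}\,\E_\Theta w(t,\hat s_t)+\sum_{l<k-1}\E_\Theta\{\mathcal E_l(t')^2+\mathcal E_l(t'')^2\}^{1/2}.
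\end{align*}
By \eqref{step}, $\E_\Theta w(t,\hat s_t)\le\beta v(t)+\mathcal E_0(t)$. By Jensen's inequality, the $l$th term of the sum is at most $\mathcal E_{l+1}(t)$. Since $\beta\le1$, the induction is complete. Taking $t=t_0$ proves the first assertion.

For the second, let $A_l^2=\E_\Theta\sum_{t\in T_l}v(t)^2=\E_\Theta\|m-m^*_{T_l}\|^2$. Then
\[
A_{l+1}^2=\E_\Theta\sum_{t\in T_l}\{w^*(t)+e(t)\}^2 .
\]
Minkowski's inequality and \eqref{step} give $A_{l+1}\le\bar\beta A_l+\mathcal E_l$. Iterate from $A_0=\sigma$.\qed

\section{Proofs of Corollaries~\ref{c1}--\ref{c2} and the lemmas}

\subsection{Proof of Corollary~\ref{c1}}
In both parts $\sigma\le M$. For (a), take $\tau=M$, so that $\kappa=0$. Put $N=n/\log(np)\in[1,n/2]$ and
\[
k=\max\{1,\lceil(1-\psi(\beta))\log_2N\rceil\}.
\]
Then $2^k\le n$, $\beta^{2k}\le N^{-\psi(\beta)}$ and $2^k/N\le2N^{-\psi(\beta)}$. For (b), use $\kappa\le M^q\tau^{2-q}$ and take $\tau=M(kn/2^k)^{1/q}$.\qed

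\subsection{Proof of Corollary~\ref{c2}}
The upper bounds follow from Corollary~\ref{c1}(a), with $\gamma_0=1$ for the minimax risk. The minimax lower bound is Theorem~\ref{t3}(a). For $0<b<1$, the weighted arithmetic--geometric mean inequality gives
\[
b^{2k}+2^kx_n\ge(b^{2k})^{1-\psi(b)}(2^kx_n)^{\psi(b)}=x_n^{\psi(b)} .
\]
Apply this in Theorem~\ref{t2}(a) for $k\le k_n$, and use Theorem~\ref{t2}(b) for $k>k_n$. The last assertion holds because $\psi$ is strictly decreasing, and $\beta=r$ only if $\gamma_0=1$.\qed

\subsection{Proof of Lemma~\ref{l1}}
Use the notation of Section~\ref{prep}, and let $\tilde w_Q(t,s)=\{\tilde v_Q(t')^2+\tilde v_Q(t'')^2\}^{1/2}$. Fix a realization of the tree. For each $t\in T_l$, choose any split $s_t$ along a feature in $\Theta_t$.

Let $\hat g$ be the least squares fit to $Y$ on the daughters of $\hat s_t$. Let $g$ be the least squares fit to $\tilde m$ on the daughters of $s_t$. Both fits are under $Q$. Put
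\[
a=\|(\tilde m-\hat g)\one_t\|_Q\ge\tilde w_Q(t,\hat s_t),\qquad b=\|(\tilde m-g)\one_t\|_Q=\tilde w_Q(t,s_t).
\]
Let $T'$ be obtained from $T_l$ by applying both $\hat s_t$ and $s_t$ in each cell $t$. It is a tree partition with at most $L=2^{l+2}$ leaves. Put $z_t=\|\one_t\Pi_{T'}(Y-\tilde m)\|_Q$.

The CART criterion gives $\|(Y-\hat g)\one_t\|_Q\le\|(Y-g)\one_t\|_Q$. The function $\hat g-g$ is constant on the leaves of $T'$ inside $t$. Expanding the squares,
\[
a^2-b^2\le2Q\{(Y-\tilde m)(\hat g-g)\one_t\}\le2z_t(a+b).
\]
Hence $a\le b+2z_t$, and
\[
w(t,\hat s_t)-w(t,s_t)\le|w-\tilde w_Q|(t,\hat s_t)+|w-\tilde w_Q|(t,s_t)+2z_t .
\]
For any split $s$, the triangle inequality in $\mathbb R^2$ bounds $|w-\tilde w_Q|(t,s)^2$ by the sum of $(v-\tilde v_Q)^2$ over the two daughters. Take the $\ell^2$ norm over $t\in T_l$, and apply \eqref{imp} twice and \eqref{noise} once. The resulting bound does not depend on the $s_t$, so we may let $w(t,s_t)$ decrease to $w^*(t)$. This gives
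\[
\Bigl(\sum_{t\in T_l}e(t)^2\Bigr)^{1/2}\le36\tau D_L+4\tau/n+2\sqrt\kappa+2\|\zeta\|_Q .
\]
Take the $L^2$ norm and use \eqref{DL}.\qed

\subsection{Proof of Lemma~\ref{l2}}
On a leaf $t$,
\[
\tr-m^*_{T_k}=\{Q(\tilde Y\mid t)-P(\tilde Y\mid t)\}-P(\zeta\mid t)+Q(\zeta\mid t).
\]
By \eqref{ratio}, the first term has norm at most $16\tau D_{2^k}$, which \eqref{DL} controls. The second has norm at most $\sqrt\kappa$.

For the third, let $H$ be the supremum of $|\sqrt{Q(t)}-\sqrt{P(t)}|$ over cells made by at most $k$ splits. Then $P(t)\le2Q(t)+2H^2$ on each leaf. Also $Q(\zeta\mid t)^2\le\sum_{X_i\in t}\zeta_i^2$, where the sum is over the original observations. Thus
\[
\sum_{t\in T_k}P(t)\,Q(\zeta\mid t)^2\le2\|\zeta\|_Q^2+2H^2\sum_{i\le n}\zeta_i^2 .
\]
It remains to show that $\E(H^2\zeta_i^2)\le C\kappa k\log(np)/n$.

A cell made by $k$ splits is a leaf of a tree partition with $k+1$ leaves. So Lemma~\ref{l3} with $\Phi=\{1\}$ gives $\E H^2\le Ck\log(np)/n$. Suppose $Q$ is the empirical measure. Replacing the $i$th observation by an independent copy changes $H$ by at most $n^{-1/2}$, and makes it independent of $\zeta_i$. Hence $\E(H^2\zeta_i^2)\le2\kappa(\E H^2+1/n)$, as required.

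For the bootstrap, $H\le H_1+H_2$, where $H_1$ compares $Q$ with the empirical measure and $H_2$ compares the empirical measure with $P$. We have just treated $H_2$. Lemma~\ref{l3}, applied conditionally on the data, bounds the conditional mean of $H_1^2$ by $Ck\log(np)/n$.\qed

\subsection{Proof of Lemma~\ref{l3}}
First let $Q$ be the empirical measure, and let $Q'$ be that of an independent sample $(X_i',Y_i')$. By adding empty leaves, we may assume that each partition has exactly $L$ leaves. Suprema below are over the partition $T$ and over a choice of $\phi_t\in\Phi$ for each leaf. Put
\[
u_{ti}=\phi_t(X_i,Y_i)\one_t(X_i),\qquad u'_{ti}=\phi_t(X'_i,Y'_i)\one_t(X'_i).
\]
The function $(\sqrt a-\sqrt b)^2$ is convex in $b$ and is at most $(a-b)^2/(a+b)$. Since $P=\E Q'$, Jensen's inequality gives
\[
\E D_L^2\le\frac1n\,\E\sup\sum_{t\in T}\frac{\{\sum_i(u_{ti}-u'_{ti})\}^2}{\sum_i(u_{ti}+u'_{ti})} .
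\]
Let $\epsilon_i$ be independent random signs, and exchange the $i$th observations of the two samples when $\epsilon_i=-1$. This preserves the joint law and the denominators. Using $(a-b)^2\le2a^2+2b^2$, we obtain
\[
\E D_L^2\le\frac4n\,\E\sup\sum_{t\in T}S_t^2,\qquad S_t=\frac{\sum_i\epsilon_iu_{ti}}{(\sum_iu_{ti})^{1/2}} .
\]

Condition on the sample. For a fixed choice of $T$ and $(\phi_t)$, the $S_t$ involve disjoint sets of signs and are independent. Since $u_{ti}^2\le u_{ti}$, we have $\E e^{zS_t}\le e^{z^2/2}$ for all real $z$. Integrating this over $z\sim N(0,1/2)$ gives $\E e^{S_t^2/4}\le\sqrt2$.

There are at most $4^L$ shapes of binary trees with $L$ leaves, and each split can divide the sample in at most $p(n+1)$ ways. So the array $(u_{ti})$ takes at most $\mathcal N=\{4p(n+1)|\Phi|\}^L$ values. Therefore
\[
\E\sup\sum_tS_t^2\le4\log\E\sup\exp\Bigl(\sum_tS_t^2/4\Bigr)\le4\log(2^{L/2}\mathcal N)\le CL\log(np|\Phi|).
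\]

For the bootstrap, apply this bound twice: to the empirical measure and $P$, and, conditionally on the data, to $Q$ and the empirical measure. The triangle inequality combines the two.\qed

\end{document}
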